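\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{SU(3) glueball in the scalar model: existence region, excited states and gluon condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear eigenvalue problem of the two-scalar model of the SU(3) glueball has so far been treated numerically. We prove that a glueball with any prescribed number of nodes exists if and only if $\sqrt{\lambda_1\lambda_2}<\lambda_2\chi_\infty^2/\phi_\infty^2<1$. For $\lambda_1\lambda_2<1$ the eigenvalue problem is solvable for all positive central values of the fields and all node numbers, and it has finitely many nodeless solutions. In every glueball the gluon condensate is chromoelectric at the center and chromomagnetic in the outer region, and its volume integral is positive. This corrects the published profile. We also obtain sum rules for the condensate and lower bounds for the mass and for the growth rate of an unstable mode.
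\end{abstract}

\maketitle

\section{Introduction}

The gluon condensate \cite{SVZ} lies outside the reach of perturbation theory, and so does the structure of glueballs (see the review \cite{Mathieu}). The distribution of the condensate inside a glueball is therefore studied in models.

In Ref.~\cite{D03} Dzhunushaliev approximated the SU(2) and coset parts of the SU(3) gauge field by two scalar fields. A glueball is then a solution of a nonlinear eigenvalue problem. A nodeless solution was found numerically, and the existence of excited states was left open. In Ref.~\cite{D11} the condensate was evaluated on one numerical solution. It was reported to be chromoelectric, without the division into a core and a chromomagnetic shell found for the flux tube \cite{D10}. In Ref.~\cite{DFM} the fixed points of the planar equations were classified. In Ref.~\cite{DM} nodeless solutions were tabulated for a range of central values at one pair of couplings, and in Ref.~\cite{DF} the model was extended to SU($N$).

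The closest rigorous result known to us is the theorem of Brezis and Lieb \cite{BL}. Applied to this model, it gives a least-action solution when the asymptotic vacuum is a nondegenerate local minimum of the potential but not a global one. It does not allow one to prescribe the central values or the number of nodes. Solutions with prescribed nodes are known for a single field \cite{JK} and for the Schr\"odinger--Newton system \cite{TM}.

Here we find the exact existence region for every number of nodes, prove solvability of the eigenvalue problem, and determine the signs of the condensate for all parameters. The results concern the effective model; we do not examine its derivation from the gauge theory.

\section{Scalar model of glueball}

The effective Lagrangian of Ref.~\cite{D11}, in the signature $(+,-,-,-)$, is
\begin{align}
\mathcal L_{eff}&=\tfrac12\partial_\mu\phi\,\partial^\mu\phi+\tfrac12\partial_\mu\chi\,\partial^\mu\chi-V,\\
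V&=\frac{\lambda_1}{4}(\phi^2-\phi_\infty^2)^2+\frac{\lambda_2}{4}\chi^2(\chi^2-2\chi_\infty^2)+\frac12\phi^2\chi^2 .
\end{align}
The real fields $\phi$ and $\chi$ stand for the SU(2) and coset degrees of freedom, and the four parameters are positive. For static spherically symmetric fields, with $\Delta=\partial_r^2+\frac2r\partial_r$,
\begin{equation}
\Delta\phi=\phi\left[\chi^2+\lambda_1(\phi^2-\phi_\infty^2)\right],\qquad
\Delta\chi=\chi\left[\phi^2+\lambda_2(\chi^2-\chi_\infty^2)\right].
\label{eq}
\end{equation}
We write $\Phi=(\phi,\chi)$ and call a solution \emph{regular} if it is $C^2$ up to $r=0$ with $\Phi'(0)=0$. For an integer $k\ge0$, a \emph{$k$-glueball} is a regular solution on $[0,\infty)$ such that
\begin{itemize}
\item $\phi>0$ everywhere and $\chi(0)>0$;
\item $\chi$ has exactly $k$ zeros;
\item $\Phi$ tends to the vacuum $\Phi_v=(\phi_\infty,0)$ as $r\to\infty$.
\end{itemize}
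Put
\begin{equation}
\chi_0=\frac{\chi(0)}{\phi(0)},\qquad b=\frac{\lambda_2\chi_\infty^2}{\phi_\infty^2},\qquad
\kappa^2=\phi_\infty^2-\lambda_2\chi_\infty^2,\qquad \lambda=\frac1{\lambda_1}-\lambda_2 .
\end{equation}
The scaling $\Phi(r)\to c\,\Phi(cr)$ multiplies $\phi_\infty,\chi_\infty$ by $c$ and preserves $\chi_0$ and $b$. The eigenvalue problem of Refs.~\cite{D03,D11,DM} is to find $\phi_\infty,\chi_\infty$ when $\phi(0)=1$ and $\chi_0$ is given.

\begin{theorem}
Fix $\lambda_1,\lambda_2>0$ and $k\ge0$.

(a) A $k$-glueball with given $\phi_\infty,\chi_\infty$ exists if and only if
\begin{equation}
\sqrt{\lambda_1\lambda_2}<b<1 .
\label{window}
\end{equation}

(b) For any $\chi_0>0$, the eigenvalue problem has a $k$-glueball as a solution if and only if $\lambda_1\lambda_2<1$.

(c) Let $\phi(0)=1$. Along any sequence of $k$-glueballs,
\begin{equation}
\phi_\infty\to1,\quad \chi_\infty\to\lambda_2^{-1/2}\quad\text{if }\chi_0\to0;\qquad
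\frac{\phi_\infty}{\chi_0}\to\Big(\frac{\lambda_2}{\lambda_1}\Big)^{1/4},\quad \frac{\chi_\infty}{\chi_0}\to1\quad\text{if }\chi_0\to\infty .
\end{equation}

(d) For $k=0$, $\phi(0)=1$ and given $\chi_0$, there are only finitely many pairs of eigenvalues $(\phi_\infty,\chi_\infty)$.
\end{theorem}

The proof is given in the Appendix. It uses the radial pressure $P$, which is also the energy in Coleman's mechanical analogy \cite{Coleman}:
\begin{equation}
N=\phi'^2+\chi'^2,\qquad P=\tfrac12N-V,\qquad P'=-\frac{2N}{r}.
\label{P}
\end{equation}
In a glueball $N\le 2P(0)+2V$ is bounded, and hence so is $\Phi''$. Since $\Phi$ converges, $\Phi'\to0$ and $P\to0$. A nonconstant solution cannot be constant on an interval, so
\begin{equation}
P(r)=2\int_r^\infty\frac{N}{\rho}\,d\rho>0,\qquad V(\Phi(0))=-P(0)<0 .
\label{Ppos}
\end{equation}
We also need the following form of the potential:
\begin{equation}
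V=\frac{\left[\chi^2+\lambda_1(\phi^2-\phi_\infty^2)\right]^2}{4\lambda_1}+\frac{\kappa^2}{2}\chi^2-\frac{\lambda}{4}\chi^4 .
\label{square}
\end{equation}
By Theorem 1(a), $\kappa^2$ and $\lambda$ are positive in every glueball. By Lemma \ref{trap} below, $\Phi-\Phi_v$ and $\Phi'$ decay exponentially.

We turn to the condensate. Ref.~\cite{D11} defines it as $G=-\mathcal L_{eff}=\langle H^2\rangle-\langle E^2\rangle$, so that $G<0$ signals chromoelectric and $G>0$ chromomagnetic fluctuations. For static fields this gives
\begin{equation}
G=\tfrac12N+V=N-P=P+2V ,
\label{G}
\end{equation}
which is the energy density used in Ref.~\cite{DM}. In Eq.~(13) of Ref.~\cite{D11} the gradient terms and the term $\frac12\phi^2\chi^2$ have the opposite sign. That expression equals $-P-\phi^2\chi^2$. By \eqref{Ppos} it is negative everywhere in every glueball, which explains the reported profile, but it is not $-\mathcal L_{eff}$.

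Define the mass and the mean square radius by
\begin{equation}
M=\int G\,d^3x,\qquad r_G^2=\frac1M\int r^2G\,d^3x .
\end{equation}
Let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^3=0$ in $\mathbb R^3$.

\begin{theorem}
Every $k$-glueball has the following properties.

(a) $G(0)<0$, and $G>0$ wherever $\lambda\chi^2\le2\kappa^2$. In particular $G>0$ at every node and for all large $r$.

(b) $\int_0^r\rho\,G\,d\rho<0$ for all $r>0$, and for every $\sigma>-1$
\begin{equation}
\int_0^\infty r^\sigma G\,dr=\frac{\sigma-1}{\sigma+1}\,I_\sigma,\qquad I_\sigma=\int_0^\infty r^\sigma N\,dr .
\label{sum}
\end{equation}

(c) $M\ge\kappa\|Q\|_2^2/\lambda>0$.

(d) The linearized field equations have a spherically symmetric mode growing as $e^{\Gamma t}$, with $\Gamma^2\ge 18/(5r_G^2)$.
\end{theorem}

The tools in the following proof are standard. The case $\sigma=2$ of \eqref{sum} is Derrick's identity \cite{Derrick}, and similar relations for the pressure are known for Q-balls \cite{MS}. The link between the translation mode and a negative mode is familiar from vacuum decay \cite{Coleman}.

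\begin{proof}
(a) We have $G(0)=-P(0)<0$. If $\lambda\chi^2\le2\kappa^2$, then $V\ge0$ by \eqref{square}, and $G=P+2V>0$.

(b) Equations \eqref{P} and \eqref{G} give $(r^2P)'=-2rG$, so the first integral equals $-r^2P/2$. Integration by parts gives $\int_0^\infty r^\sigma P\,dr=2I_\sigma/(\sigma+1)$, and \eqref{sum} follows from $G=N-P$.

(c) By \eqref{sum}, $\int N\,d^3x=3M$ and $\int V d^3x=-M/2$. The sharp Gagliardo--Nirenberg inequality \cite{Weinstein} states that
\[
\|\chi\|_4^4\le\frac{4}{3\sqrt3\,\|Q\|_2^2}\,\|\chi\|_2\|\nabla\chi\|_2^3 .
\]
Integrating \eqref{square} and using $\|\nabla\chi\|_2^2\le3M$, we obtain
\[
\kappa\|\chi\|_2\sqrt M\le\frac M2+\frac{\kappa^2}{2}\|\chi\|_2^2\le\frac\lambda4\|\chi\|_4^4\le\frac{\lambda\|\chi\|_2M^{3/2}}{\|Q\|_2^2}.
\]

(d) Perturbations obey $\partial_t^2v+Lv=0$, where $L=-\Delta+V''(\Phi)$ and $V''$ is the Hessian. The essential spectrum of $L$ is positive because $V''(\Phi_v)={\rm diag}(2\lambda_1\phi_\infty^2,\kappa^2)$. Differentiating \eqref{eq} gives $L\Phi'=-2\Phi'/r^2$. With $\Phi'(r)$ as a radial trial function, the lowest eigenvalue $-\Gamma^2$ satisfies $\Gamma^2\ge2I_0/I_2$. By the Cauchy--Schwarz inequality $I_0/I_2\ge I_2/I_4$, and \eqref{sum} gives $I_2/I_4=9/(5r_G^2)$.
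\end{proof}

With the same correction of sign, the SU(2) part of the condensate is $G_{SU(2)}=\frac12\phi'^2+\frac{\lambda_1}4(\phi^2-\phi_\infty^2)^2\ge0$. The chromoelectric core is therefore produced by the coset field.

\section{Discussion and conclusions}

The scalar model has glueballs with every number of nodes, and all of them exist in the same region \eqref{window}. This settles the existence of the excited states asked for in Ref.~\cite{D03}. Every positive ratio of central values occurs, and for nodeless states the eigenvalues at a given ratio form a finite set.

The published numbers are consistent with these results. For $\lambda_1=0.1$, $\lambda_2=1$ the region is $0.316\ldots<b<1$. The solution of Ref.~\cite{D11} has $b\approx0.852$, and Table I of Ref.~\cite{DM} runs from $b\approx0.999$ at $\chi_0=0.05$ to $b\approx0.456$ at $\chi_0=50$.

The picture of the condensate differs from that of Ref.~\cite{D11}. A glueball has a chromoelectric core and a chromomagnetic exterior, as the flux tube of Ref.~\cite{D10} does. For the eigenvalues of Ref.~\cite{D11}, $G$ is positive wherever $|\chi|\le0.29$. The two contributions cancel exactly in $\int rG\,dr$, and the chromomagnetic one is larger in the volume integral.

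It was suggested in Ref.~\cite{D04} that a high potential barrier could make the glueball quasi-stable. In the classical dynamics of $\mathcal L_{eff}$, Theorem 2(d) bounds the growth time by $0.53\,r_G$ for any barrier.

Two questions remain open. We have not proved that the $k$-glueball with given $\chi_0$ or $b$ is unique; uniqueness of positive solutions was obtained recently for a different, quadratic, two-field system \cite{CW}. Nor have we proved that $G$ changes sign only once in a nodeless glueball.

\appendix
\section{Proof of Theorem 1}

We solve the problem in a ball by a fixed-point argument and let the radius tend to infinity. Most of the work goes into showing that the limit reaches the vacuum and keeps its nodes.

\subsection{Preliminaries}

Unless stated otherwise we scale to $\phi_\infty=1$, so that $\lambda_2\chi_\infty^2=b$. The letters $c,C$ denote positive constants. Put
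\[
b_*=\sqrt{\lambda_1\lambda_2},\qquad D=1-\phi^2,\qquad F=\chi^2-\lambda_1D,\qquad K=b-\phi^2-\lambda_2\chi^2 .
\]
The equations are $\Delta\phi=F\phi$ and $\Delta\chi=-K\chi$. Each is linear in its own field, so a field with a double zero vanishes identically. Regular solutions satisfy $\Phi(r)=\Phi(0)+\int_0^r(\rho-\rho^2/r)\nabla V(\Phi)\,d\rho$. On compact intervals they therefore depend analytically on $\Phi(0)$ and on the parameters. Direct expansion gives
\begin{align}
4V&=(1-b)\chi^2-DF-\chi^2K,\label{V1}\\
4V&=(\sqrt{\lambda_1}D-\sqrt{\lambda_2}\chi^2)^2+2\chi^2\left[(1-b)(1-D)+(b_*-b)D\right].\label{V2}
\end{align}
From $(rf)''=r\Delta f$ we have, for any $f\in C^2$ and $r\ge1$,
\begin{equation}
|f'(r)|\le C\sup_{[r,r+1]}\left(|f|+|\Delta f|\right).
\label{grad}
\end{equation}

Consider a regular solution on $[0,R]$, $R\le\infty$, with $\phi>0$ and $\Phi(R)=\Phi_v$. At an interior maximum of $\phi$ we have $F\le0$, and at a positive maximum of $|\chi|$ we have $K\ge0$. Also $P\ge P(R)\ge0$. Hence
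\begin{equation}
0\le\phi\le1,\qquad |\chi|\le\chi_\infty,\qquad P\ge0 .
\label{box}
\end{equation}
We call a regular solution on $[0,\infty)$ \emph{admissible} if it satisfies \eqref{box}.

A glueball has $b\le1$, since otherwise $K\to b-1>0$ and $\chi$ has infinitely many zeros by Sturm's theorem. If in addition $b\le b_*$, then \eqref{V2} gives $V\ge0$, contrary to \eqref{Ppos}. Thus $b_*<b\le1$ is necessary. \emph{From now on we assume $b_*<1$.}

The critical points of $V$ with $\phi\ge0$ (cf.\ Ref.~\cite{DFM}) are:
\begin{itemize}
\item $\Phi_v$, where $V=0$, and $(0,0)$, where $V=\lambda_1/4$;
\item $(0,\pm\chi_\infty)$, where $V=-\epsilon$ with $\epsilon=(b^2-b_*^2)/(4\lambda_2)$;
\item points with $\phi\chi\neq0$ and $F=K=0$. There $1-b=(1-b_*^2)\chi^2/\lambda_1>0$, so $V>0$ by \eqref{V1}.
\end{itemize}
Since $V$ is coercive, if it takes a negative value then $\min V=-\epsilon<0$.

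For an admissible solution $N=2P+2V$ is bounded. So if $r_j\to\infty$, a subsequence of $\Phi(r_j+x)$ converges in $C^1_{loc}(\mathbb R)$ to a solution of the \emph{planar} equation $\Phi''=\nabla V$, on which $P$ is constant. We shall use the following fact.

\medskip
($*$) \emph{A planar solution with $0\le\phi\le1$ and $0\le\chi\le\chi_\infty$ is constant if one of its components has a zero.}
\medskip

Indeed, that component vanishes identically, and the other is then concave and bounded on $\mathbb R$.

\subsection{Behavior at large distances}

\begin{lemma}\label{quiet}
Let $\Phi$ be admissible and nonconstant. Then $P\to0$, and for every $A>0$ there are $\rho_j\to\infty$ such that $\Phi\to\Phi_v$ uniformly on the intervals $|r-\rho_j|\le A\ln\rho_j$.
\end{lemma}

\begin{proof}
By \eqref{P}, $P$ decreases to a limit $P_\infty\in[0,P(0))$, and $\int^\infty N\,dr/r<\infty$. By Fubini's theorem,
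\[
\int^\infty\frac{d\rho}{\rho\ln\rho}\int_{|r-\rho|\le A\ln\rho}N\,dr<\infty .
\]
Hence the inner integral tends to zero along some sequence $\rho_j\to\infty$. For any points $r_j$ of the corresponding intervals, every planar limit is a constant, that is, a critical point with $V=-P_\infty$. Since $0\ge-P_\infty>V(\Phi(0))\ge\min V$, the list of critical points leaves only $\Phi_v$.
\end{proof}

\begin{lemma}\label{threshold}
If a nonconstant admissible solution has $\phi>0$ and $\chi$ has finitely many zeros, then $b<1$.
\end{lemma}

\begin{proof}
If $b>1$, then $K\ge(b-1)/2$ on the long intervals of Lemma \ref{quiet}, and $\chi$ has infinitely many zeros. Suppose $b=1$. We may assume $\chi>0$ for large $r$. Put $s=\phi'/\phi$ and $W=\frac12(\phi^2+\chi^2)-\ln\phi$. By \eqref{V1},
\begin{equation}
\Delta W=N+s^2-DF-\chi^2K=3N+s^2-4P .
\label{W}
\end{equation}
Together with \eqref{P} this gives an identity of Derrick--Pohozaev type,
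\begin{equation}
J=4r^3P+3r^2W',\qquad J(0)=0,\qquad J'=r^2(N+3s^2).
\label{J}
\end{equation}
We obtain a contradiction by showing that $J\to0$.

Every planar limit has $P=0$. No critical point has $\phi=0$ and $V=0$, so ($*$) implies $\liminf_{r\to\infty}\phi>0$. On every planar limit $W$ is therefore bounded, and the planar form of \eqref{W} reads $W''=3N+s^2$. A bounded convex function on $\mathbb R$ is constant, so the limit is $\Phi_v$. Hence $\Phi\to\Phi_v$ and $\Phi',\Phi''\to0$.

Let $w=1-\phi\ge0$. If $|w'|,|w''|\le\eta$ on $[r-1,r+1]$, then
\[
0\le w\big(r-w'(r)/\eta\big)\le w(r)-\frac{w'(r)^2}{2\eta}.
\]
Thus $s^2\le o(1)\,D$ as $r\to\infty$. Put $\tau=-\chi'/\chi$ and $h=(1+\lambda_1)\tau+(1+\lambda_2)s$. From $(r^2s)'=r^2(F-s^2)$ and $(r^2\tau)'=r^2(K+\tau^2)$ we get, for large $r$,
\begin{equation}
(r^2h)'=r^2\left[(1+\lambda_1)\tau^2-(1+\lambda_2)s^2+(1-b_*^2)(D+\chi^2)\right]\ge c\,r^2(h^2+\chi^2).
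\label{ric}
\end{equation}
The function $y=r^2h$ increases and obeys $y'\ge cy^2/r^2$. Where $y>0$, integration of $(-1/y)'$ to infinity gives $y\le r/c$. Hence $|h|\le C/r$, and \eqref{ric} gives $\int_r^{2r}\rho^2\chi^2d\rho\le Cr$. Since $h=-[\ln(\chi^{1+\lambda_1}\phi^{-1-\lambda_2})]'$, the values of $\chi$ on $[r,2r]$ differ by a bounded factor. Therefore $\chi^2\le C/r^2$.

For large $r$ the first field equation now gives $-\Delta w+\lambda_1w\le C/r^2$. Comparison with a large multiple of $r^{-2}$ yields $w=O(r^{-2})$, and \eqref{grad} yields $\phi'=O(r^{-2})$. Then $\tau=O(r^{-1})$ and $\chi'=O(r^{-2})$. It follows that $P=O(r^{-4})$ and $W'=\chi\chi'-Ds=O(r^{-3})$, so $J\to0$.
\end{proof}

This completes the proof of necessity in (a) and (b).

For $b<1$ put $u=\Phi-\Phi_v$. Choose $\delta,\nu>0$, locally uniformly in the parameters, so that $V''\ge\nu^2/2$, $K<0$ and $\phi>0$ for $|u|\le2\delta$. In this neighborhood
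\begin{equation}
4V\ge\nu^2|u|^2,\qquad (r|u|^2)''\ge\nu^2\,r|u|^2 .
\label{convex}
\end{equation}

\begin{lemma}\label{trap}
Let $b<1$, and consider a solution on $[\rho,R]$ with $1\le\rho<R\le\infty$.

(i) There is $c_0>0$, locally uniform in the parameters, such that if $P\ge0$ throughout and
\begin{equation}
|u(\rho)|<\delta,\qquad \rho P(\rho)<c_0,
\label{entry}
\end{equation}
then $|u|<2\delta$ throughout.

(ii) Suppose $|u|<2\delta$ throughout. If $R=\infty$, then $u$ and $u'$ decay exponentially. If $\chi(R)=0$ and $\chi\not\equiv0$, then $\chi$ has no zero in $[\rho,R)$.
\end{lemma}

\begin{proof}
(i) Take $c_0\le1$. As long as $|u|\le2\delta$, we have $N=2P+2V\le C_0^2$ for a fixed $C_0$, and $(r^4P)'=-4r^3V\le0$. To pass from $|u|=\delta$ to $|u|=2\delta$ takes a length of at least $\delta/C_0$. By \eqref{convex} this lowers $r^4P$ by at least $\rho^3\nu^2\delta^3/C_0$. If $c_0\le\nu^2\delta^3/C_0$, then $P$ would become negative.

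(ii) The decay follows from \eqref{convex}, the bound $r|u|^2=O(r)$, and \eqref{grad}. Between a zero of $\chi$ and $R$ there would be a positive maximum of $|\chi|$, which is impossible where $K<0$.
\end{proof}

\begin{lemma}\label{compact}
Let $\Phi_n$ be regular solutions on $[0,R_n]$, where $R_n\to\infty$ or $R_n=\infty$, with bounded parameters $b_n>0$. Suppose that $\phi_n>0$, $\Phi_n(R_n)=\Phi_v$, $\chi_n$ has exactly $k$ zeros in $[0,R_n)$, and $\chi_n(0)/\phi_n(0)$ stays in a compact subset of $(0,\infty)$. Then, along a subsequence, $b_n$ converges and $\Phi_n$ converges in $C^1_{loc}$ to a $k$-glueball.
\end{lemma}

\begin{proof}
By \eqref{box} a subsequence converges to an admissible solution $\Phi$, and $V(\Phi(0))\le0$. If one central value vanished, both would, and $V(\Phi(0))$ would equal $\lambda_1/4$. So both are positive, and $b>0$. No critical point with two positive components has $V\le0$, so $\Phi$ is nonconstant. Moreover $\phi>0$, and the zeros of $\chi$ are simple, so there are at most $k$ of them. By Lemma \ref{threshold}, $b<1$.

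Apply Lemma \ref{quiet} with $A=2/\nu$. On its intervals, \eqref{convex} and the maximum principle give
\[
r|u|^2\le C\rho_j\,\frac{\cosh\nu(r-\rho_j)}{\cosh(2\ln\rho_j)} .
\]
By \eqref{grad}, $P(\rho_j)\le\frac12N(\rho_j)\le C\rho_j^{-2}$. Hence \eqref{entry} holds at some fixed $\rho=\rho_j$, for $\Phi$ and for all $\Phi_n$ with large $n$. By Lemma \ref{trap}, $\Phi\to\Phi_v$, and all $k$ zeros of $\chi_n$ lie in $[0,\rho)$. They cannot merge in the limit, because the zeros of $\chi$ are simple.
\end{proof}

\subsection{Small and large $\chi_0$}

In the units $\phi(0)=1$, Eqs.~\eqref{Ppos} and \eqref{square} give
\begin{equation}
\lambda_1^{-1}\left[\chi_0^2-\lambda_1(\phi_\infty^2-1)\right]^2+2\kappa^2\chi_0^2<\lambda\chi_0^4 .
\label{small}
\end{equation}
So $\phi_\infty\to1$, $\kappa\to0$ and $b\to1$ as $\chi_0\to0$. This is the first half of (c). For the second half we need a Wronskian comparison, of the kind used for the Schr\"odinger--Newton system. In it $\phi_\infty$ is not normalized.

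\begin{lemma}\label{wronski}
Let $\Phi,\tilde\Phi$ have positive components on $[0,\infty)$. Suppose both are regular radial solutions ($m=2$) or both are planar solutions ($m=0$), with parameters $\phi_\infty\le\tilde\phi_\infty$ and $\chi_\infty\le\tilde\chi_\infty$. Suppose $\Phi(0)=\tilde\Phi(0)$ and $\Phi'(0)\ge\tilde\Phi'(0)$ componentwise. Then
\[
\omega_1=r^m(\phi'\tilde\phi-\phi\tilde\phi'),\qquad \omega_2=r^m(\chi'\tilde\chi-\chi\tilde\chi')
\]
are nondecreasing. If the parameters differ, one of them is strictly increasing.
\end{lemma}

\begin{proof}
Let $p=\ln(\phi/\tilde\phi)$ and $q=\ln(\chi/\tilde\chi)$. Then $\omega_1=r^m\phi\tilde\phi\,p'$, $\omega_2=r^m\chi\tilde\chi\,q'$, and
\begin{align*}
\omega_1'&=r^m\phi\tilde\phi\left[\chi^2-\tilde\chi^2+\lambda_1(\phi^2-\tilde\phi^2)+\lambda_1(\tilde\phi_\infty^2-\phi_\infty^2)\right],\\
\omega_2'&=r^m\chi\tilde\chi\left[\phi^2-\tilde\phi^2+\lambda_2(\chi^2-\tilde\chi^2)+\lambda_2(\tilde\chi_\infty^2-\chi_\infty^2)\right].
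\end{align*}
The differences $\phi^2-\tilde\phi^2$ and $\chi^2-\tilde\chi^2$ equal $p$ and $q$ times positive continuous functions. Integrating twice gives a linear Volterra system for $(p,q)$ with a nonnegative, locally bounded kernel and a nonnegative source. Its Neumann series shows that $p,q\ge0$, and the claim follows.
\end{proof}

\begin{lemma}\label{planar}
Let $b_*<b\le1$. No planar solution on $\mathbb R$ with $0\le\phi\le1$ and $0\le\chi\le\chi_\infty$ has $0<P<\epsilon$.
\end{lemma}

\begin{proof}
Suppose the set $S$ of such solutions with a fixed $P\in(0,\epsilon)$ is nonempty. It is compact in $C^1_{loc}$ and invariant under translation and reflection. It contains no constants, so by ($*$) and compactness both components have a positive lower bound on $S$. Choose a member minimizing $\chi(0)$. Then $\chi'(0)=0$ and $K(0)\le0$.

Suppose $\phi'(0)\ne0$. After a reflection we may take $\phi'(0)>0$. Lemma \ref{wronski} with $\tilde\Phi(x)=\Phi(-x)$ shows that $\ln[\phi(x)/\phi(-x)]$ grows at least linearly, contrary to the lower bound. So $\Phi'(0)=0$.

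Suppose $F(0)>0$. Then $F>0>K$ for small $x>0$; if $K(0)=0$, this follows from $K'(0)=0$ and $K''(0)=-2\phi^2F<0$. As long as $F>0>K$, both fields are convex and increasing, so $F$ increases and $K$ decreases. The inequalities therefore persist, and $\phi$ is unbounded, which is impossible.

Thus $F(0)\le0$ and $K(0)\le0$. By \eqref{V1}, $V(\Phi(0))\ge0$, so $P\le0$, a contradiction.
\end{proof}

Now take $k$-glueballs $\Phi_n$ with $\chi_0\to\infty$, in the units $\phi_\infty=1$. By \eqref{box}, $\phi_n(0)\to0$. Along a subsequence $b_n\to b\in[b_*,1]$, and $\Phi_n$ tends to an admissible solution with $\phi\equiv0$. By Lemma \ref{quiet} this solution is constant. It has $V\le0$, so it equals $(0,\chi_\infty)$. Hence $\chi_n(0)/\chi_\infty\to1$, and $P_n\to\epsilon$ locally uniformly.

Suppose $b>b_*$, so that $\epsilon>0$. The interval on which $\epsilon/3\le P_n\le2\epsilon/3$ moves to infinity. Its length also tends to infinity, because $|P_n'|\le C/r$. Since $\chi_n$ has only $k$ zeros, this interval contains a subinterval without zeros whose length tends to infinity. Translate its midpoint to the origin and, if needed, change the sign of $\chi_n$. A subsequence then converges to a solution excluded by Lemma \ref{planar}. Therefore
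\begin{equation}
b\to b_*,\qquad \chi(0)/\chi_\infty\to1\qquad\text{as }\chi_0\to\infty .
\label{large}
\end{equation}
In the units $\phi(0)=1$ this is the second half of (c).

\subsection{Existence}

The following map is modeled on the numerical iteration of Ref.~\cite{D03}. Fix $0<\alpha\le\beta$ and $\bar b\in(b_*,1)$. Choose $\Lambda>2\beta^2$ so large that
\begin{equation}
\lambda_2\Lambda(\Lambda-2\beta^2)>\lambda_1+2\Lambda .
\label{Lambda}
\end{equation}
For $R\ge1$ and $(f,\gamma)\in C[0,R]\times[\alpha,\beta]$ perform three steps.
\begin{enumerate}
\item Let $\phi$ be the positive regular solution of $\Delta\phi=\phi[f^2+\lambda_1(\phi^2-1)]$ with $\phi(R)=1$. It exists and satisfies $\phi\le1$, since $0$ is a subsolution and $1$ is a supersolution. It is unique, since the ratio of two positive solutions cannot have an interior maximum above $1$.
\item Let $b$ and $\chi$ be the $(k+1)$th radial Dirichlet eigenvalue and eigenfunction of $-\Delta+\phi^2+\lambda_2\min(f^2,\Lambda)$ in the ball of radius $R$, with $\chi(0)=\gamma\phi(0)$. Then $\chi$ has $k$ zeros in $[0,R)$, and $0<b\le1+\lambda_2\Lambda+(k+1)^2\pi^2$.
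\item Let $\hat\gamma$ be the point of $[\alpha,\beta]$ nearest to $\gamma+b-\bar b$.
\end{enumerate}
The map $(f,\gamma)\mapsto(\chi,\hat\gamma)$ is continuous, by uniqueness in step 1 and simplicity of the eigenvalue in step 2. The function $\chi$ solves a linear initial value problem whose data and coefficients are bounded independently of $(f,\gamma)$. So $\chi$ is bounded in $C^1[0,R]$, and the range of the map is relatively compact. By Schauder's theorem there is a fixed point.

At the fixed point $\chi^2<\Lambda$. To see this, suppose $\chi^2$ first reaches $\Lambda$ at $r_1$. The equation at the maximum of $|\chi|$ gives $b\ge\lambda_2\Lambda$. On $[0,r_1]$ Eqs.~\eqref{eq} hold, so $V(\Phi(r_1))\ge-P(r_1)\ge-P(0)=V(\Phi(0))$. Hence
\[
-\frac{b\beta^2}{2}\le V(\Phi(0))\le V(\Phi(r_1))\le\frac{\lambda_1}{4}+\frac\Lambda2-\frac{b\Lambda}{4},
\]
which contradicts \eqref{Lambda}. The fixed point therefore solves \eqref{eq} in the ball.

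Let $R\to\infty$. Lemma \ref{compact} gives a $k$-glueball for which $\chi_0$ is the point of $[\alpha,\beta]$ nearest to $\chi_0+b-\bar b$. The choice $\alpha=\beta$ proves (b). In general one of three cases occurs:
\[
b=\bar b;\qquad \chi_0=\alpha\ \text{ and }\ b<\bar b;\qquad \chi_0=\beta\ \text{ and }\ b>\bar b .
\]
For small $\alpha$ the second is excluded by \eqref{small}, and for large $\beta$ the third is excluded by \eqref{large}. So $b=\bar b$, which proves (a).

\subsection{Finiteness of the set of eigenvalues}

Use the units $\phi(0)=1$ and fix $\chi_0$. For $z=(\phi_\infty,\chi_\infty)$ let $\Phi_z$ be the regular solution with these central values. Let $Z$ be the set of $z$ for which $\Phi_z$ is a $0$-glueball. By Lemma \ref{compact}, $Z$ is compact.

Two distinct points of $Z$ cannot have the same $\phi_\infty$. Otherwise Lemma \ref{wronski} would give a strictly increasing Wronskian that vanishes at $r=0$ and, by exponential decay, at infinity.

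Next we show that $Z$ is locally an analytic set. Fix $z_0\in Z$, and take $\rho$ so large that $\Phi_{z_0}$ satisfies \eqref{entry} and has $|u|<\delta$ on $[\rho,\infty)$. Since $V''\ge\nu^2/2$ there, the maximum principle shows that
\[
v\mapsto\big(\Delta v-V''(\Phi_{z_0})v,\ v(\rho)\big)
\]
is an isomorphism from $C_b^2$ onto $C_b\times\mathbb R^2$. Here the subscript denotes bounded $\mathbb R^2$-valued functions on $[\rho,\infty)$, with bounded derivatives in the first case. By the analytic implicit function theorem, for $(z,\xi)$ near $(z_0,\Phi_{z_0}(\rho))$ there is a solution on $[\rho,\infty)$ with $\Phi(\rho)=\xi$ and $|u|<2\delta$. Its derivative at $\rho$ is an analytic function $\Psi(z,\xi)$. This solution is unique, because the difference $v$ of two such solutions is bounded, vanishes at $\rho$, and obeys $\Delta|v|^2\ge\nu^2|v|^2$.

By Lemma \ref{trap}(i), every $z\in Z$ near $z_0$ satisfies
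\begin{equation}
\left|\Phi_z'(\rho)-\Psi(z,\Phi_z(\rho))\right|^2=0 .
\label{analytic}
\end{equation}
Conversely, let $z$ near $z_0$ satisfy \eqref{analytic}. Then both components of $\Phi_z$ are positive on $[0,\rho]$ by continuity, and $z\in Z$ by Lemma \ref{trap}(ii). So $Z$ is locally the zero set of a real-analytic function of two variables. This function is not identically zero, since $Z$ has no interior.

Suppose $Z$ is infinite. Its non-isolated points then form a nonempty compact set; choose one with the largest $\phi_\infty$. By the Newton--Puiseux theorem, a non-isolated zero of a nonzero real-analytic function of two variables is an interior point of an injectively parametrized arc of zeros. All points of this arc are non-isolated. Along the arc $\phi_\infty$ is continuous and injective, so it cannot have an interior maximum. This contradiction proves (d). \qed

\begin{thebibliography}{99}

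\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Nucl. Phys. \textbf{B147}, 385 (1979).

\bibitem{Mathieu} V.~Mathieu, N.~Kochelev, and V.~Vento, Int. J. Mod. Phys. E \textbf{18}, 1 (2009).

\bibitem{D03} V.~Dzhunushaliev, ``Scalar model of the glueball,'' Hadronic J. Suppl. \textbf{19}, 185 (2004); hep-ph/0312289.

\bibitem{D11} V.~Dzhunushaliev, ``SU(3) glueball gluon condensate,'' arXiv:1110.1427.

\bibitem{D10} V.~Dzhunushaliev, ``SU(3) flux tube gluon condensate,'' arXiv:1010.1621.

\bibitem{DFM} V.~Dzhunushaliev, V.~Folomeev, and R.~Myrzakulov, ``Qualitative analysis of the eigenvalue problem for two coupled Ginzburg-Landau equations,'' arXiv:1103.5315.

\bibitem{DM} V.~Dzhunushaliev and A.~Makhmudov, ``Scalar model of glueball in nonperturbative quantisation \`a la Heisenberg,'' arXiv:1505.07005.

\bibitem{DF} V.~Dzhunushaliev and V.~Folomeev, ``Scalar model of SU(N) glueball \`a la Heisenberg,'' arXiv:1602.06495.

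\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun. Math. Phys. \textbf{96}, 97 (1984).

\bibitem{JK} C.~Jones and T.~K\"upper, SIAM J. Math. Anal. \textbf{17}, 803 (1986).

\bibitem{TM} P.~Tod and I.~M.~Moroz, Nonlinearity \textbf{12}, 201 (1999).

\bibitem{Coleman} S.~Coleman, Phys. Rev. D \textbf{15}, 2929 (1977); C.~G.~Callan and S.~Coleman, Phys. Rev. D \textbf{16}, 1762 (1977).

\bibitem{Derrick} G.~H.~Derrick, J. Math. Phys. \textbf{5}, 1252 (1964).

\bibitem{MS} M.~Mai and P.~Schweitzer, Phys. Rev. D \textbf{86}, 076001 (2012).

\bibitem{Weinstein} M.~I.~Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).

\bibitem{D04} V.~Dzhunushaliev \emph{et al.}, ``Nonperturbative calculational method in quantum field theory,'' hep-ph/0402205.

\bibitem{CW} R.~Chen and J.~Wang, ``Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system,'' arXiv:2612.05010.

\end{thebibliography}
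\end{document}
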